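\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\ot}{\Omega_T}
\newcommand{\ob}{\partial\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\mnp}{(\m\cdot\nabla p)}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A biological transportation network model in any dimension]{On the H\"older continuity of weak solutions to a biological transportation network model in any space dimension}
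\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the elliptic-parabolic system of Hu and Cai for network formation. X.~Xu proved that in two space dimensions a logarithmic modulus of continuity of the pressure makes weak solutions locally H\"older continuous. We show that a square Dini modulus suffices in every dimension $N$, up to the boundary and uniformly in time. For $N=2$ we deduce that weak solutions with arbitrary data are unique and uniformly H\"older continuous on $\overline\Omega\times[\tau,\infty)$. For every $N$ we also prove, with no hypothesis on the pressure, that the singular set has parabolic dimension at most $N$, and that every weak solution becomes regular in finite time if the source is small.
\end{abstract}
\maketitle

\section{Introduction}
Fix a bounded Lipschitz domain $\Omega\subset\rn$, $N\geq2$, and $T\in(0,\infty]$, and put $\ot=\Omega\times(0,T)$. This paper is about the problem
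\begin{align}
-\dv\left[(I+\m\otimes\m)\nabla p\right]&=S(x)&&\text{in }\ot,\label{e1}\\
\pt\m-D^2\Delta\m+|\m|^{2(\gamma-1)}\m&=E^2\mnp\nabla p&&\text{in }\ot,\label{e2}\\
\m(\cdot,0)&=\m_0&&\text{in }\Omega,\label{e3}\\
p=0,\quad\m&=0&&\text{on }\ob\times(0,T).\label{e4}
\end{align}
It comes from the work of Hu and Cai \cite{HC} on the growth of transportation networks. The unknowns are the pressure $p$ and the conductance $\m\in\rn$. We assume throughout:
\begin{enumerate}
\item[(H1)] $S\in L^q(\Omega)$ with $q>\frac N2$;
\item[(H2)] $D,E>0$ and $\gamma>\frac12$;
\item[(H3)] $\m_0\in\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^N$.
\end{enumerate}
Lowering $q$ if necessary, we have $\sigma\equiv2-\frac Nq\in(0,1)$. We call $(\m,p)$ a weak solution if, for every finite $T'\leq T$:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty\big(0,T';(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N\big)$, $|\pt\m|\in L^2(\Omega_{T'})$, $p\in L^\infty(0,T';W^{1,2}_0(\Omega))$, and $\m\cdot\nabla p\in L^\infty(0,T';L^2(\Omega))$;
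\item[(D2)] \eqref{e3} holds in $C([0,T'];(L^2(\Omega))^N)$;
\item[(D3)] \eqref{e1} and \eqref{e2} hold in the sense of distributions.
\end{enumerate}
We extend $\m$, $p$ and $S$ by zero outside $\Omega$, and we write
$$F=|\nabla p|^2+\mnp^2.$$
By \emph{the data} we mean $N,\Omega,q,\|S\|_q,D,E,\gamma$. The list does not include $T$.

Weak solutions were constructed in \cite{HMP,HMPS}; see also \cite{X,X6} for other ranges of $N$ and $q$. Our theorems apply to every weak solution and use no existence result. The earlier results closest to ours are collected in the next proposition, which is not needed in our proofs.

\begin{prop}\label{known}
\begin{enumerate}
\item[(i)] \textup{(Xu \cite{X8,X})} Let $N=2$. For every $\ell>0$, the oscillation of $p(\cdot,t)$ on small balls of radius $r$ is $O(\ln^{-\ell}\frac1r)$, locally uniformly in $\Omega$ and uniformly in $t\in(0,T')$. As a consequence, $\m$ is locally H\"older continuous in $\ot$.
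\item[(ii)] \textup{(Xu \cite{X6})} Let $N\geq2$ and let $\m_0$ be bounded. If $p$ is continuous in $x$ uniformly in $t$, then all powers of $|\m|$ are locally integrable. If $p\in L^\infty(0,T;C^\alpha(\overline\Omega))$, then $\m$ is locally H\"older continuous.
\item[(iii)] \textup{(Liu and Xu \cite{LX})} If $N\leq3$, there is a weak solution for which $\m$ is locally H\"older continuous off a set of parabolic Hausdorff dimension at most $N$.
\item[(iv)] \textup{(Carrillo, Li and Xie \cite{CLX})} Let $N=2$ and $\gamma\geq1$, and let $\Omega,S,\m_0$ be smooth. If $D$ is large enough, then classical solutions are bounded uniformly in time and are unique.
\end{enumerate}
\end{prop}

The implication in (i) is the main theorem of \cite{X}. Its proof is two-dimensional and works on compact subsets of $\ot$. Our first result removes both restrictions and weakens the hypothesis. For an open set $U\subset\rn$, which may meet $\ob$, define
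$$\omega(r)=\esup_{0<t<T}\ \sup\Big\{\osc_Bp(\cdot,t):\ B\subset U\text{ is a ball of radius at most }r\Big\}.$$

\begin{thm}\label{mth}
Let $N\geq2$ and let $(\m,p)$ be a weak solution with
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty.
\end{equation}
Then for each compact $\mathcal K\subset U$ and each $\tau\in(0,T)$ there is an $\alpha\in(0,1)$ such that
\begin{equation}\label{main}
p\in L^\infty(\tau,T;C^\alpha(\mathcal K)),\qquad\m\in\big(C^{\alpha,\frac\alpha2}(\mathcal K\times[\tau,T))\big)^N.
\end{equation}
The exponent and the norms are controlled by the data, $\|\m_0\|_2$, $U$, $\mathcal K$, $\tau$ and the integral in \eqref{dini}. If $\m_0$ is bounded, then $\m$ is bounded on $\mathcal K\times(0,T)$, and the assertion about $p$ holds with $\tau=0$.
\end{thm}

Thus the logarithmic modulus in (i) is needed for a single $\ell>\frac12$ only, and it can replace the H\"older condition in (ii). In the plane, \eqref{dini} always holds up to the boundary.

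\begin{thm}\label{plane}
Let $N=2$. Every weak solution satisfies \eqref{dini} with $U=\mathbb R^2$. Hence \eqref{main} holds with $\mathcal K=\overline\Omega$, also for $T=\infty$, with bounds that depend only on the data, $\|\nabla\m_0\|_2$ and $\tau$. Any two weak solutions satisfy
\begin{equation}\label{stab}
\|\m_1(t)-\m_2(t)\|_2\leq e^{\lambda t}\|\m_1(0)-\m_2(0)\|_2,
\end{equation}
where $\lambda$ depends only on the data and on $\|\nabla\m_i(0)\|_2$, $i=1,2$. In particular, weak solutions are unique.
\end{thm}

In contrast with (iv), uniqueness and the uniform bound for $\m$ require neither large diffusion nor smoothness. The next two theorems hold in all dimensions and make no assumption on the pressure. Let $\mathbb S$ be the set of points of $\ot$ that have no neighborhood on which $\m$ is H\"older continuous. For $z=(x,t)$ and $z_0=(x_0,t_0)$ put
$$d(z,z_0)=|x-x_0|+|t-t_0|^{\frac12},\qquad Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2).$$

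\begin{thm}\label{partial}
Let $N\geq2$, let $(\m,p)$ be a weak solution, and set $G=|\nabla\m|^2+|\m|^{2\gamma}+F$. A point $z_0\in\ot$ lies outside $\mathbb S$ if and only if
\begin{equation}\label{pot}
\int_{Q_1(z_0)\cap\ot}\frac{G(z)}{d(z,z_0)^N}\,dz<\infty.
\end{equation}
The parabolic Hausdorff dimension of $\mathbb S$ is at most $N$. For every $t\in(0,T)$, the set $\{x:(x,t)\in\mathbb S\}$ has Hausdorff dimension at most $N-2$.
\end{thm}

\begin{thm}\label{small}
Let $N\geq2$ and $K\geq1$. There are $\ep,c>0$, depending only on $N,\Omega,q,K$, with the following property. If $E\|S\|_q\leq\ep D$, then every weak solution satisfies $|\m|\leq2K$ on $\Omega\times(t_*,T)$, where
$$t_*=0\ \text{ if }\|\m_0\|_\infty\leq K,\qquad t_*=cD^{-2}\ln(2+\|\m_0\|_2)\ \text{ otherwise}.$$
Moreover, \eqref{main} holds for $\mathcal K=\overline\Omega$ and $\tau>t_*$, and $\|\m(t)\|_2$ decays exponentially. If $\|\m_0\|_\infty\leq K$, the weak solution is unique.
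\end{thm}

Theorem \ref{partial} removes the condition $N\leq3$ from (iii). In Theorem \ref{small} the initial value need not be small, and the choice $K=1$ gives a threshold for eventual regularity that is independent of $\m_0$. By comparison, the small data theorem of \cite{X6} requires both $S$ and $\m_0$ to be small in terms of a finite $T$. For small data in $\mathbb R^3$ see \cite{Li}. We do not decide whether $\mathbb S$ can be nonempty when $N\geq3$, or whether \eqref{dini} can be relaxed to $\omega(0^+)=0$.

The obstacle in all these questions is that the largest eigenvalue $1+|\m|^2$ of the matrix in \eqref{e1} has no a priori bound. De Giorgi conjectured that exponential integrability of the largest eigenvalue forces solutions of such an equation to be continuous when $N\geq3$. Guerra \cite{Gu} has recently disproved this. So one cannot pass from the integrability in (ii) to H\"older continuity through the general linear theory.

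Our method rests on two inequalities for the pressure equation. For $\n\in(W^{1,2}_0(\Omega))^N$ let
$$V_\n=\{\phi\in W^{1,2}_0(\Omega):\n\cdot\nabla\phi\in L^2(\Omega)\},\qquad a_\n(\phi,\psi)=\int_\Omega\nabla\phi\cdot\nabla\psi+(\n\cdot\nabla\phi)(\n\cdot\nabla\psi)\,dx.$$
Then $(V_\n,a_\n)$ is a Hilbert space, so there is exactly one $p_\n\in V_\n$ with $a_\n(p_\n,\phi)=\int_\Omega S\phi\,dx$ for all $\phi\in V_\n$. Put $F_\n=|\nabla p_\n|^2+(\n\cdot\nabla p_\n)^2$.

\begin{lem}\label{cacc}
Let $B_r$ be any ball in $\rn$, and let $\psi\in W^{1,2}_0(B_r)$ be bounded, with $|\n||\nabla\psi|\in L^2(B_r)$. Then
$$\int_{B_r}F_\n\psi^2dx\leq c(N,q)\Big(\osc_{B_r}p_\n+r^\sigma\|S\|_q\Big)^2\int_{B_r}(1+|\n|^2)|\nabla\psi|^2dx.$$
\end{lem}

This lets the diffusion absorb the cubic term in the estimate for $|\m|^{2k}$, provided that $k\,\omega(r)^2$ is small. That observation is due to Liu and Xu \cite{LX} and Xu \cite{X5,X6}, who used it for one fixed $k$ at a time. We run Moser's iteration and choose a new radius $r$ at each step. Condition \eqref{dini} is what makes the product of the resulting constants converge.

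The second inequality bounds the cubic term by the solution of a uniformly elliptic equation. It leads to Theorem \ref{small}.

\begin{lem}\label{comp}
Let $\m\in(W^{1,2}_0(\Omega))^N$ and $k\geq0$, and let $\n(x)$ be the point of $\{\xi\in\rn:|\xi|\leq k\}$ nearest to $\m(x)$. Then
$$\int_{\{|\m|>k\}}\Big(1-\frac k{|\m|}\Big)(\m\cdot\nabla p_\m)^2dx\leq\int_\Omega(|\m|^2-k^2)^+|\nabla p_\n|^2dx.$$
\end{lem}

Several other ideas are borrowed. In the plane we control $p$ by its oscillation on circles, a device of Lebesgue used for related equations in \cite{OZ,X5}, and combine this with Widman's hole filling. The use of the Stummel--Kato class for $F$ comes from \cite{X8,X}. Uniqueness follows the standard argument for gradient flows of semiconvex functionals. The proof of Theorem \ref{partial} follows the decay scheme of \cite{LX}; the interpolation \eqref{interp} is what frees it from the restriction on $N$.

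Section 2 contains the proofs of the two lemmas and then those of the four theorems.

\section{Proof of main results}
Integrals with no domain shown are taken over $\rn$ with respect to $x$. The letter $c$ denotes constants that depend on the data and on the parameters of the statement being proved. We write $\g(\m)=|\m|^{2(\gamma-1)}\m$, and $\Gamma$ is the fundamental solution of $\pt-D^2\Delta$.

We start with the maximum principle. Suppose that $O\subset\Omega$ is open and $(p_\n-k)^+\in W^{1,2}_0(O)$. For $l\geq k$ the function $(p_\n-l)^+\one_O$ lies in $V_\n$, so that $\int_O|\nabla(p_\n-l)^+|^2dx\leq\int_O|S|(p_\n-l)^+dx$. This inequality does not involve $\n$, and Stampacchia's level set argument gives
\begin{equation}\label{max}
p_\n\leq k+c|O|^{\frac\sigma N}\|S\|_q\quad\text{in }O.
\end{equation}
The same applies to $-p_\n$. Taking $O=\Omega$ and $k=0$, and using $\int F_\n=\int Sp_\n$, we recover the bounds of \cite{LX}:
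\begin{equation}\label{glob}
\|p_\n\|_\infty\leq c\|S\|_q,\qquad\int F_\n\leq c\|S\|_q^2,\qquad c=c(N,\Omega,q).
\end{equation}

\begin{proof}[Proof of Lemma \ref{cacc}]
Let $\delta=\osc_{B_r}p_\n$. If $B_r\subset\Omega$, let $\bar p$ be the mean of $p_\n$ over $B_r$. Otherwise $B_r\setminus\Omega$ has positive measure, and we let $\bar p=0$. In both cases $|p_\n-\bar p|\leq\delta$ on $B_r$ and $(p_\n-\bar p)\psi^2\in V_\n$. This test function gives
\begin{equation}\label{cacc1}
\int F_\n\psi^2\leq2\delta\int F_\n^{\frac12}|\psi|(1+|\n|^2)^{\frac12}|\nabla\psi|+\delta\int|S|\psi^2.
\end{equation}
By the H\"older and Sobolev inequalities, $\int|S|\psi^2\leq cr^\sigma\|S\|_q\int|\nabla\psi|^2$. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
We may assume that the right-hand side is finite. Then $p_\n\in V_\m$, and clearly $p_\m\in V_\n$. The function $p_\m$ minimizes $a_\m(\phi,\phi)-2\int S\phi$ over $V_\m$, and $p_\n$ minimizes $a_\n(\phi,\phi)-2\int S\phi$ over $V_\n$. Compare each minimizer with the other and add the two inequalities. The terms with $S$ cancel, and
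$$(a_\m-a_\n)(p_\m,p_\m)\leq(a_\m-a_\n)(p_\n,p_\n).$$
Here
$$(a_\m-a_\n)(\phi,\phi)=\int_{\{|\m|>k\}}\Big(1-\frac{k^2}{|\m|^2}\Big)(\m\cdot\nabla\phi)^2dx.$$
Since $1-s\leq1-s^2$ for $0\leq s\leq1$, the lemma follows.
\end{proof}

Three preparatory lemmas come next. The first justifies our test functions; it uses the commutator estimate of DiPerna and Lions \cite{DL}.

\begin{lem}\label{test}
Let $(\m,p)$ be a weak solution. For a.e.\ $t$ we have $p(\cdot,t)=p_{\m(t)}$, and
\begin{equation}\label{weak}
\int\pt\m\cdot\w+D^2\nabla\m:\nabla\w+\g(\m)\cdot\w=E^2\int\mnp(\w\cdot\nabla p)
\end{equation}
for all $\w\in(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N$ with $\w\cdot\nabla p\in L^2(\Omega)$.
\end{lem}

\begin{proof}
For the first assertion it suffices to show that $C_c^\infty(\Omega)$ is dense in $V_\n$. By truncation we need only approximate a bounded $\phi\in V_\n$. Let $\varrho=\operatorname{dist}(\cdot,\ob)$ and $\eta_\kappa=\min\{1,(\varrho/\kappa-1)^+\}$. Then $|\nabla\eta_\kappa|\leq2\varrho^{-1}\one_{\{\varrho<2\kappa\}}$, while $\phi/\varrho$ and $|\n|/\varrho$ lie in $L^2(\Omega)$ by Hardy's inequality. Hence $\eta_\kappa\phi\to\phi$ in $V_\n$ as $\kappa\to0$, and we may assume that $\phi$ has compact support.

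Let $\varphi_\kappa$ be a standard mollifier. The difference $\n\cdot\nabla(\phi*\varphi_\kappa)-(\n\cdot\nabla\phi)*\varphi_\kappa$ equals
$$\int\phi(y)(\n(x)-\n(y))\cdot\nabla\varphi_\kappa(x-y)\,dy+(\phi\dv\n)*\varphi_\kappa,$$
whose $L^2$ norm is at most $c\|\phi\|_\infty\|\nabla\n\|_2$. So $\phi*\varphi_\kappa$ is bounded in $V_\n$ and converges weakly to $\phi$. The weak and strong closures of a subspace coincide, and density follows.

Since $\g(\m)$ and $\mnp\nabla p$ are integrable, \eqref{weak} extends from smooth to bounded $\w$. For general $\w$, use $\w\min\{1,l/|\w|\}$ and let $l\to\infty$ by dominated convergence.
\end{proof}

The second is a standard inequality for the Stummel--Kato class (cf.\ \cite{AS}). We include a proof of the form we need.

\begin{lem}\label{kato}
Let $0\leq f\in L^1(\rn)$ and $M_f(\rho)=\sup_y\rho^{2-N}\int_{B_\rho(y)}f\,dx$. For $s,\lambda>0$ and $\psi\in W^{1,2}(\rn)$,
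\begin{align}
\|\Gamma(\cdot,s)*f\|_\infty&\leq c(N,D)\,s^{-1}M_f(\sqrt s),\label{k1}\\
\int f\psi^2&\leq c(N)\Big(\int_0^\infty e^{-\lambda\rho^2}M_f(\rho)\frac{d\rho}\rho\Big)\int\big(|\nabla\psi|^2+\lambda\psi^2\big).\label{k2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{k1}, split $\rn$ into cubes of diameter $\sqrt s$ and sum the Gaussian. For \eqref{k2} we may assume that $f$ is bounded. Let $R_\lambda$ be the kernel of $(\lambda-\Delta)^{-1}=\int_0^\infty e^{-\lambda s}e^{s\Delta}ds$. By \eqref{k1} with $D=1$, the number $A=\|R_\lambda*f\|_\infty$ is at most $c(N)$ times the integral in parentheses. The Cauchy--Schwarz inequality gives
$$\iint R_\lambda(x-y)f(x)^{\frac12}f(y)^{\frac12}\phi(x)\phi(y)\,dxdy\leq\iint R_\lambda(x-y)f(y)\phi(x)^2dxdy\leq A\|\phi\|_2^2.$$
So $L=f^{\frac12}(\lambda-\Delta)^{-\frac12}$ satisfies $\|L\|^2=\|LL^*\|\leq A$ on $L^2(\rn)$, which is \eqref{k2}.
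\end{proof}

The third reduces H\"older continuity to boundedness; compare \cite{X6}.

\begin{lem}\label{hold}
Let $y\in\rn$, $R\in(0,1]$ and $K>0$.
\begin{enumerate}
\item[(a)] If $|\n|\leq K$ on $B_{4R}(y)$, then for all $x\in B_{2R}(y)$ and $r>0$,
$$\osc_{B_r(x)}p_\n\leq c\|S\|_qr^\alpha,\qquad\int_{B_r(x)}F_\n\leq c\|S\|_q^2r^{N-2+2\alpha},$$
where $\alpha\in(0,\sigma]$ and $c$ depend only on $N,\Omega,q,K,R$.
\item[(b)] If a weak solution satisfies $|\m|\leq K$ on $B_{4R}(y)\times(t_1,t_2)$, then $\m$ is H\"older continuous on $B_R(y)\times(t_1+R^2,t_2)$. The exponent and the norm depend only on the data, $K$ and $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $r\geq R/4$ use \eqref{glob}. For smaller $r$ the first inequality follows from \eqref{glob} and the De Giorgi--Nash estimate in the interior and at a Lipschitz boundary \cite[Theorems 8.24 and 8.29]{GT}. The second then follows from Lemma \ref{cacc} with a cutoff function for $\psi$.

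(b) Let $(x_0,t_0)$ be a point of the smaller cylinder, and let $P_r=B_r(x_0)\times(t_0-r^2,t_0)$ with $r\leq R$. Put $\f=(E^2\mnp\nabla p-\g(\m))\one_{P_r}$. By (a), $M_{|\f(t)|}(\rho)\leq c\rho^{2\alpha}$ for all $\rho>0$, and so $\f(t)$ is bounded in $W^{-1,2}$ by \eqref{k2}. Let $\bv$ solve $\pt\bv-D^2\Delta\bv=\f$ in $P_r\cap\ot$ with zero initial and boundary values. The comparison principle, applied first with truncations of $\f$, and \eqref{k1} give
$$|\bv|\leq c\int_0^{r^2}s^{\alpha-1}ds\leq cr^{2\alpha}.$$
Thus $\m-\bv$ is a bounded solution of the heat equation in $P_r\cap\ot$ that vanishes on $\ob\cap B_r(x_0)$. The interior and boundary H\"older estimate \cite[Chapter III, \S10]{LSU} yields $\osc_{P_\rho}(\m-\bv)\leq c(\rho/r)^\beta$ for $\rho\leq r$ and some $\beta>0$. With $r=\sqrt{\rho R}$ we get $\osc_{P_\rho}\m\leq c\rho^{\min\{\alpha,\beta/2\}}$.
\end{proof}

The main step toward Theorem \ref{mth} is the following estimate.

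\begin{lem}\label{moser}
Assume \eqref{dini} and put $u=1+|\m|^2$. Let $R\leq1$, $B_{2R}(y)\subset U$ and $R^2<t_0<T$, and write $P_r=B_r(y)\times(t_0-r^2,t_0)$. Then
$$\esup_{P_{R/2}}u\leq c\int_{P_R}u\,dxdt,$$
where $c$ depends only on the data, $R$ and the integral in \eqref{dini}.
\end{lem}

\begin{proof}
Set $\tilde\omega(r)=\omega(r)+r^\sigma\|S\|_q$. For $r\leq R/2$ choose smooth functions $\xi_i$, each supported in a ball of radius $r$, with $\sum\xi_i^2=1$ and $\sum|\nabla\xi_i|^2\leq cr^{-2}$. Those balls that meet $B_R(y)$ lie in $U$. If $\psi$ is as in Lemma \ref{cacc} for the ball $B_R(y)$, we apply that lemma to each $\xi_i\psi$ and sum:
\begin{equation}\label{part}
\int F\psi^2\leq c\,\tilde\omega(r)^2\int u\big(|\nabla\psi|^2+r^{-2}\psi^2\big).
\end{equation}
The radius $r$ is still at our disposal.

Let $k\geq1$ and $l>1$, and define
$$u_l=\min\{u,l\},\qquad v=(uu_l^{k-1})^{\frac12},\qquad H(u)=\int_0^u\min\{s,l\}^{k-1}ds,$$
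$$X=u_l^{k-1}|\nabla\m|^2+\tfrac{k-1}2u_l^{k-2}|\nabla u_l|^2.$$
Since $\nabla u_l=0$ where $u\geq l$, and $|\nabla\sqrt u|\leq|\nabla\m|$, we have
\begin{equation}\label{alg}
\frac{v^2}k\leq H(u)\leq v^2\leq u^k,\qquad u\big|\nabla u_l^{\frac{k-1}2}\big|^2\leq\frac k2X,\qquad|\nabla v|^2\leq3kX.
\end{equation}
Let $0\leq\zeta\leq1$ be smooth and vanish near the parabolic boundary of $P_R$. The function $\w=u_l^{k-1}\zeta^2\m$ is admissible in \eqref{weak}. After dropping the term with $\g$, which is nonnegative, we obtain
$$\frac12\frac d{dt}\int H(u)\zeta^2+D^2\int X\zeta^2\leq E^2\int Fu_l^{k-1}\zeta^2+\int v^2|\pt\zeta|+2D^2\int X^{\frac12}\zeta v|\nabla\zeta|.$$
By \eqref{part} with $\psi=u_l^{(k-1)/2}\zeta$, and by \eqref{alg},
$$\int Fu_l^{k-1}\zeta^2\leq c\,\tilde\omega(r)^2\int\big(kX\zeta^2+v^2|\nabla\zeta|^2+r^{-2}v^2\zeta^2\big).$$
Hence there is an $\ep_0\in(0,1)$, depending only on the data, such that the terms containing $X$ can be absorbed whenever
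\begin{equation}\label{choice}
k\,\tilde\omega(r)^2\leq\ep_0.
\end{equation}
In that case, integration in $t$ and \eqref{alg} give
$$\sup_t\int(v\zeta)^2+\int_{P_R}|\nabla(v\zeta)|^2dxdt\leq ck\int_{P_R}u^k\big(|\nabla\zeta|^2+|\pt\zeta|+r^{-2}\zeta^2\big)dxdt.$$
Let $\chi=1+\frac2N$. By the parabolic Sobolev inequality the left-hand side controls $\|v\zeta\|_{2\chi,P_R}^2$. Letting $l\to\infty$, we arrive at
\begin{equation}\label{step}
\|u^k\zeta^2\|_{\chi,P_R}\leq ck\int_{P_R}u^k\big(|\nabla\zeta|^2+|\pt\zeta|+r^{-2}\zeta^2\big)dxdt.
\end{equation}

We now choose the radii. The sequence $b_i=\ep_0^{-1}\tilde\omega(2^{-i-1}R)^2$, $i\geq0$, is nonincreasing, and $\sum b_i\leq c\int_0^1\tilde\omega(r)^2\frac{dr}r<\infty$. Let $i_j$ be the number of indices $i$ with $b_i>\chi^{-j}$. Then \eqref{choice} holds for $k=\chi^j$ and $r=2^{-i_j-1}R$, and
\begin{equation}\label{sum}
\sum_{j\geq0}i_j\chi^{-j}=\sum_{i\geq0}\ \sum_{j:\,\chi^{-j}<b_i}\chi^{-j}\leq\frac\chi{\chi-1}\sum_{i\geq0}b_i.
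\end{equation}
Put $R_j=\frac R2(1+2^{-j})$ and $Z_j=\|u\|_{\chi^j,P_{R_j}}$. With the usual cutoff between $P_{R_{j+1}}$ and $P_{R_j}$, \eqref{step} becomes
$$Z_{j+1}\leq\big(c\chi^j4^{j+i_j}R^{-2}\big)^{\chi^{-j}}Z_j.$$
The product of these factors converges by \eqref{sum}. Let $j\to\infty$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{mth}]
Taking $\w=\m$ in \eqref{weak} and using \eqref{glob}, we get $\frac12\frac d{dt}\|\m\|_2^2+D^2\|\nabla\m\|_2^2\leq c$. By Poincar\'e's inequality, $\|\m(t)\|_2^2\leq\|\m_0\|_2^2+c$ for all $t$. Lemma \ref{moser} now bounds $\m$ on $U'\times(\tau/2,T)$ for a neighborhood $U'$ of $\mathcal K$, independently of $T$. Lemma \ref{hold} then gives \eqref{main}.

If $\m_0$ is bounded, repeat the iteration on $B_{R_j}(y)\times(0,\min\{1,T\})$ with $\zeta$ independent of $t$. The right-hand side of \eqref{step} gains the term $ck\|u(\cdot,0)\|_\infty^k$, so the same recursion holds for $\max\{Z_j,\|u(\cdot,0)\|_\infty\}$. Thus $\m$ is bounded down to $t=0$, and Lemma \ref{hold}(a) applies for a.e.\ $t>0$.
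\end{proof}

Theorem \ref{plane} needs two more lemmas. The first improves the logarithmic modulus of \cite{X8} for our equation and is valid at the boundary.

\begin{lem}\label{two}
Let $N=2$ and $\|\nabla\n\|_2\leq K$. There are $c,c_1>0$, depending only on the data and $K$, such that every disk $B_r\subset\mathbb R^2$ with $r\leq\frac12$ satisfies
$$\Big(\osc_{B_r}p_\n\Big)^2+\int_{B_r}F_\n\,dx\leq c\exp\Big(-c_1\sqrt{\ln\tfrac1r}\Big).$$
\end{lem}

\begin{proof}
By the exterior cone condition there is an $r_0\in(0,\frac18)$ such that every circle of radius at most $4r_0$ that surrounds a point of $\ob$ has an arc outside $\overline\Omega$. In view of \eqref{glob} we may assume $r\leq r_0$. Keeping the center fixed, put
$$e(r)=\int_{B_r}F_\n\,dx+r^{2\sigma},\qquad W=e(4r)-e(r).$$
Note that $r^{2\sigma}\leq cW$. By Fubini's theorem there is a $\rho\in(2r,4r)$ such that the trace of $p_\n$ on $\partial B_\rho$ is absolutely continuous and
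$$\Big(\osc_{\partial B_\rho}p_\n\Big)^2\leq2\pi\rho\int_{\partial B_\rho}|\nabla p_\n|^2ds\leq cW.$$
Let $k=\max_{\partial B_\rho}p_\n$. Either $B_\rho\subset\Omega$ or $k\geq0$, and in both cases $(p_\n-k)^+\in W^{1,2}_0(B_\rho\cap\Omega)$. So \eqref{max} gives $p_\n\leq k+cr^\sigma$ in $B_\rho$. Treating the minimum in the same way, we find
\begin{equation}\label{osc2}
\Big(\osc_{B_{2r}}p_\n\Big)^2\leq cW.
\end{equation}

Trudinger's inequality \cite[Theorem 7.15]{GT} gives $\int_\Omega e^{c_0|\n|^2}dx\leq c$ for some $c_0>0$. By Jensen's inequality, $r^{-2}\int_{B_{2r}}(1+|\n|^2)dx\leq c\ln\frac1r$. Use \eqref{cacc1} on $B_{2r}$ with a cutoff $\psi$ that equals $1$ on $B_r$. Since $\nabla\psi$ vanishes on $B_r$, the Cauchy--Schwarz inequality and \eqref{osc2} give
$$e(r)\leq c\sqrt{\ln\tfrac1r}\,\big(e(4r)-e(r)\big).$$
For $r_j=4^{-j}r_0$, $j\geq1$, this implies $e(r_j)\leq(1+c_2j^{-1/2})^{-1}e(r_{j-1})$ with $c_2>0$. Therefore $e(r_j)\leq c\exp(-c_3\sqrt j)$. The lemma follows from the monotonicity of $e$ and \eqref{osc2}.
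\end{proof}

The second holds in any dimension. It concerns the energy of \cite{HMP},
$$\En(\n)=\frac{D^2}2\int|\nabla\n|^2+\frac1{2\gamma}\int|\n|^{2\gamma}+\frac{E^2}2\int F_\n.$$
Recall that (D1)--(D3) do not include an energy inequality.

\begin{lem}\label{convex}
Suppose that a weak solution satisfies, for some $\lambda>0$ and a.e.\ $t$,
\begin{equation}\label{form}
E^2\int F\psi^2\leq D^2\int|\nabla\psi|^2+\lambda\int\psi^2\quad\text{for all }\psi\in W^{1,2}_0(\Omega).
\end{equation}
Then $\En(\m(t))\leq\En(\m_0)$ for a.e.\ $t$. If two weak solutions satisfy \eqref{form}, then \eqref{stab} holds.
\end{lem}

\begin{proof}
Fix a time at which \eqref{form} and Lemma \ref{test} hold. Let $\n\in(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N$ and $\w=\n-\m(t)$. By \eqref{form} with $\psi=|\w|$ we have $\w\cdot\nabla p\in L^2$. So $\w$ is admissible in \eqref{weak}, and $p\in V_\n$. As $\int F_\n$ is the maximum of $2\int S\phi-a_\n(\phi,\phi)$ over $V_\n$,
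$$\int F_\n\geq2\int Sp-a_\n(p,p)=\int F-2\int\mnp(\w\cdot\nabla p)-\int(\w\cdot\nabla p)^2.$$
Combine this with the convexity of $|\cdot|^{2\gamma}$, then with \eqref{weak} and \eqref{form}:
\begin{equation}\label{evi}
\begin{split}
\En(\n)-\En(\m(t))&\geq-\int\pt\m\cdot\w+\frac{D^2}2\int|\nabla\w|^2-\frac{E^2}2\int(\w\cdot\nabla p)^2\\
&\geq-\int\pt\m\cdot\w-\frac\lambda2\|\w\|_2^2.
\end{split}
\end{equation}
Given two solutions, write \eqref{evi} for each with the other in place of $\n$, and add. The result is $\frac12\frac d{dt}\|\m_1-\m_2\|_2^2\leq\lambda\|\m_1-\m_2\|_2^2$, which implies \eqref{stab}.

Next set $\m(t)=\m_0$ for $t<0$, and take $\n=\m(t-h)$ in \eqref{evi}. Integrate over $(0,t_1)$ and divide by $h$. With $\m^h=(\m(t)-\m(t-h))/h$ we obtain
$$\frac1h\int_{t_1-h}^{t_1}\En(\m(t))\,dt-\En(\m_0)\leq\int_0^{t_1}\Big(-\int\pt\m\cdot\m^h+\frac{\lambda h}2\|\m^h\|_2^2\Big)dt.$$
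As $h\to0$, the right-hand side tends to $-\int_0^{t_1}\|\pt\m\|_2^2dt\leq0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{plane}]
On a finite interval $(0,T')$ the norm $\|\nabla\m(t)\|_2$ is bounded by (D1). Lemma \ref{two} and \eqref{glob} then bound $M_{F(t)}(\rho)$ by a bounded function that is independent of $t$ and integrable near $0$ with respect to $d\rho/\rho$. So the factor in parentheses in \eqref{k2} tends to $0$ as $\lambda\to\infty$, uniformly in $t$, and \eqref{form} holds on $(0,T')$. Lemma \ref{convex} gives $D^2\|\nabla\m(t)\|_2^2\leq2\En(\m_0)$.

This bound is independent of $T'$ and is controlled by the data and $\|\nabla\m_0\|_2$. We use it in Lemma \ref{two} and obtain \eqref{dini} with $U=\mathbb R^2$, as well as \eqref{form} on all of $(0,T)$. Now apply Theorem \ref{mth} and Lemma \ref{convex}. Finally, $\m$ determines $p$ by Lemma \ref{test}.
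\end{proof}

We turn to Theorem \ref{partial}. Let $Q_{2\rho}=Q_{2\rho}(z_0)\subset\ot$ and $\bb\in\rn$. Test \eqref{weak} with $(\m-\bb)\zeta^2$, where $\zeta$ is a cutoff function. Since
$$\mnp\big((\m-\bb)\cdot\nabla p\big)\leq(1+|\bb|)F,\qquad\g(\m)\cdot(\m-\bb)\geq\tfrac12|\m|^{2\gamma}-c|\bb|^{2\gamma},$$
we get
\begin{equation}\label{cm}
\sup_{|t-t_0|<\rho^2}\int_{B_\rho}|\m-\bb|^2dx+\int_{Q_\rho}G\,dz\leq\frac c{\rho^2}\int_{Q_{2\rho}}|\m-\bb|^2dz+c\int_{Q_{2\rho}}F\,dz+c\rho^{N+2}.
\end{equation}
Let $\tilde p$ be $p(\cdot,t)$ minus its mean over $B_{2\rho}$. Testing \eqref{e1} with $\tilde p\zeta^2$ gives
\begin{equation}\label{cp}
\int_{B_\rho}F\,dx\leq\frac c{\rho^2}\int_{B_{2\rho}}\big(1+|\m-\bb|^2\big)\tilde p^2dx+2\int_{B_{2\rho}}|S\tilde p|\,dx.
\end{equation}
In both inequalities $c$ depends on a bound for $|\bb|$. Denote by $\m_{z_0,r}$ the mean of $\m$ over $Q_r(z_0)$, and define
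$$\Psi(r)=\frac1{r^N}\int_{Q_r}G\,dz+r^\sigma,\qquad\Lambda(r)=\frac1{r^{N-1}}\bigg(\int_{t_0-r^2}^{t_0+r^2}\Big(\int_{B_r}F\,dx\Big)^2dt\bigg)^{\frac12},\qquad\Phi=\Psi+\Lambda.$$
The term $\Lambda$ is needed because \eqref{e1} has no smoothing effect in time.

\begin{lem}\label{decay}
Let $Q_r(z_0)\subset\ot$, $\Psi(r)\leq1$ and $|\m_{z_0,r}|\leq K$. Then
\begin{equation}\label{poin}
\frac1{r^{N+2}}\int_{Q_r}|\m-\m_{z_0,r}|^2dz\leq c\Psi(r),\qquad\Lambda(r/4)^2\leq c\Psi(r).
\end{equation}
Moreover, there are $\theta,\ep_1\in(0,1)$, depending only on the data and $K$, such that $\Phi(r)\leq\ep_1$ implies $\Phi(\theta r)\leq\frac12\Phi(r)$.
\end{lem}

\begin{proof}
Write $\Psi=\Psi(r)$ and $\Phi=\Phi(r)$, and map $Q_r(z_0)$ onto $Q_1=Q_1(0)$ by a parabolic dilation. This multiplies $S$, $\g$, the term $|\m|^{2\gamma}$ in $G$, and the last term of \eqref{cm} by $r^2\leq\Psi^2$. In the new variables,
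$$\int_{Q_1}G\,dz\leq\Psi,\qquad\|S\|_{q,B_1}\leq c\Psi,\qquad\pt\m-D^2\Delta\m=\f\ \text{ with }\ \|\f\|_{1,Q_1}\leq c\Psi.$$
Let $\ba$ be the mean of $\m$ over $Q_1$, and $\bv=\m-\ba$. Fix $\xi\in C_c^\infty(B_1)$ with $\int\xi=1$. By the equation, the oscillation of $t\mapsto\int\m\xi$ on $(-1,1)$ is at most $c\int_{Q_1}(|\nabla\m|+|\f|)dz\leq c\Psi^{1/2}$. Together with Poincar\'e's inequality on each time slice, this gives $\int_{Q_1}|\bv|^2dz\leq c\Psi$. Now \eqref{cm} yields
\begin{equation}\label{supv}
\sup_{|t|<1/4}\int_{B_{1/2}}|\bv|^2dx\leq c\Psi.
\end{equation}
By \eqref{cp} and the boundedness of $p$, we have $\int_{B_{1/4}}F\,dx\leq c$ for a.e.\ $|t|<\frac14$. This proves \eqref{poin}.

Let $\theta\leq\frac1{16}$ and $\kappa=\theta^{(N+4)/2}$, and assume $\Phi\leq\kappa^{2N+2}$. A superscript $\kappa$ denotes mollification in $x$ at scale $\kappa$. Below, $c_\theta$ may depend on $\theta$, but $c$ does not.

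\emph{The pressure.} Fix $|t|<\frac14$ and put $e(t)=\Phi+\int_{B_1}F\,dx$, so that $\|e\|_{2,(-1,1)}\leq c\Phi$. Equation \eqref{e1} reads
$$-\dv[(I+\ba\otimes\ba)\nabla p]=S+\dv\mathbf j,\qquad\mathbf j=\mnp\bv+(\bv\cdot\nabla p)\ba.$$
By \eqref{supv}, $\|\mathbf j\|_{1,B_{1/2}}+\|S\|_{1,B_{1/2}}\leq c(\Phi e)^{1/2}$. Hence, in $B_{3/8}$,
$$\big|\dv[(I+\ba\otimes\ba)\nabla p^\kappa]\big|\leq c\kappa^{-N-1}(\Phi e)^{\frac12}\leq ce^{\frac12}.$$
The interior gradient estimate for constant coefficients gives $|\nabla p^\kappa|^2\leq ce$ in $B_{1/4}$. Also $\|p-p^\kappa\|_{2,B_{1/4}}^2\leq\kappa^2e$. We apply \eqref{cp} with $\rho=2\theta$ and $\bb=\ba$. The last two estimates and the Sobolev--Poincar\'e inequality show that
$$\int_{B_{4\theta}}\tilde p^2dx\leq c\theta^{N+2}e,\qquad\int_{B_{4\theta}}|S\tilde p|\,dx\leq c_\theta\Phi e^{\frac12}\leq c_\theta\Phi^{\frac12}e.$$
It remains to estimate $J(t)=\int_{B_{4\theta}}|\bv|^2\tilde p^2dx$. Since $p$ is bounded, $J\leq c\Phi$ by \eqref{supv}. With $s=\frac2N$ and $l=\frac{2N}{N-1}$, the H\"older and Sobolev inequalities also give
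\begin{equation}\label{interp}
J\leq c\int_{B_{4\theta}}|\bv|^2|\tilde p|^sdx\leq c\|\bv\|_2^s\|\bv\|_l^{2-s}\|\tilde p\|_l^s\leq c_\theta\Phi^{\frac1N}\int_{B_1}(|\bv|^2+G)\,dx,
\end{equation}
where the norms are taken over $B_{4\theta}$. Multiplying the two bounds, we get $\int_{-1/4}^{1/4}J^2dt\leq c_\theta\Phi^{2+1/N}$. Take the $L^2$ norm in $t$ of \eqref{cp}. The result is
\begin{equation}\label{lam}
\Lambda(2\theta r)\leq c\theta\Phi+c_\theta\Phi^{1+\frac1{2N}}.
\end{equation}
Both $\Lambda(\theta r)$ and $\theta^{-N}\int_{Q_{2\theta}}F\,dz$ are at most $c\Lambda(2\theta r)$.

\emph{The conductance.} Let $\w(t)=\int_{-1}^t\Gamma(\cdot,t-t')*(\f^\kappa(t')\one_{B_{1/2}})\,dt'$. Then $|\w|\leq c\kappa^{-N}\Phi\leq c\kappa\Phi^{1/2}$. The function $\m^\kappa-\w-\ba$ solves the heat equation in $Q_{1/2}$, and its $L^2$ norm there is at most $c\Phi^{1/2}$. Let $\bb$ be the value of $\m^\kappa-\w$ at the origin. Interior estimates give $|\bb-\ba|\leq c\Phi^{1/2}$, and $|\m^\kappa-\w-\bb|\leq c\theta\Phi^{1/2}$ in $Q_{2\theta}$. Since $\|\m-\m^\kappa\|_{2,Q_{1/2}}^2\leq\kappa^2\Phi$, we obtain
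$$\int_{Q_{2\theta}}|\m-\bb|^2dz\leq c\theta^{N+4}\Phi.$$
Insert this and \eqref{lam} in \eqref{cm} with $\rho=\theta$. As $(\theta r)^\sigma\leq\theta^\sigma\Phi$, we conclude that
$$\Phi(\theta r)\leq c\theta^\sigma\Phi+c_\theta\Phi^{1+\frac1{2N}}.$$
Choose $\theta$ with $c\theta^\sigma\leq\frac14$, and then choose $\ep_1$ small enough.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{partial}]
We may assume $T<\infty$. Suppose that \eqref{pot} holds at $z_0$. Then $\Psi(r)\to0$ as $r\to0$. We claim that $\m_{z_0,r}$ stays bounded. Testing \eqref{weak} with $\phi\m$, $\phi\in C_c^\infty(\rn)$, shows that
$$(\pt-D^2\Delta)|\m|^2=2E^2\mnp^2-2D^2|\nabla\m|^2-2|\m|^{2\gamma}\quad\text{in }\rn\times(0,T).$$
By Duhamel's formula and the bound $\Gamma(z)\leq c\,d(z,0)^{-N}$,
$$|\m(z)|^2\leq ct^{-\frac N2}\|\m_0\|_2^2+c\int_{\ot}\frac{F(z')}{d(z,z')^N}\,dz'\quad\text{for a.e. }z=(x,t).$$
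The mean of $d(\cdot,z')^{-N}$ over $Q_r(z_0)$ is at most $c\,d(z_0,z')^{-N}$. This is clear if $d(z_0,z')\geq4r$, and otherwise the mean is at most $cr^{-N}$. So the claim follows from \eqref{pot}. Say $|\m_{z_0,r}|<K-1$ for small $r$. By \eqref{poin}, $\Phi(r)\to0$ as well.

Let $\ep_2\leq\ep_1$, and fix a small $r$ with $\Phi(r)<\ep_2$. By continuity, $\Phi(r)<\ep_2$ and $|\m_{z,r}|<K-1$ hold for all centers $z$ near $z_0$. As long as the means over the cylinders $Q_{\theta^jr}(z)$ stay below $K$, Lemma \ref{decay} gives
$$\Phi(\theta^jr)\leq2^{-j}\ep_2,\qquad|\m_{z,\theta^{j+1}r}-\m_{z,\theta^jr}|\leq c_\theta(2^{-j}\ep_2)^{\frac12}.$$
If $\ep_2$ is small, these increments sum to less than $1$, and by induction the estimates hold for all $j$. By \eqref{poin} there is a $\beta\in(0,1)$ with $\int_{Q_\rho(z)}|\m-\m_{z,\rho}|^2\leq c\rho^{N+2+2\beta}$ for all $\rho\leq r$ and all $z$ near $z_0$. The parabolic Campanato theorem \cite[Lemma 4.3]{Lb} shows that $z_0\notin\mathbb S$.

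Conversely, let $z_0\notin\mathbb S$. Lemma \ref{hold}(a) and \eqref{cm} with $\bb=\m(z_0)$ give $\int_{Q_\rho(z_0)}G\,dz\leq c\rho^{N+\beta}$ for small $\rho$ and some $\beta>0$. Summing over dyadic $\rho$ gives \eqref{pot}.

Finally, let $\ep>0$, $r_j=2^{-j}$ and $A_j=\{z\in\ot:\int_{Q_{r_j}(z)\cap\ot}G\geq r_j^{N+\ep}\}$. A point where \eqref{pot} fails lies in infinitely many $A_j$. By taking a maximal disjoint family of cylinders $Q_{r_j}(z)$ with $z\in A_j$, we cover $A_j$ by at most $Cr_j^{-N-\ep}$ cylinders of radius $2r_j$, with $C$ independent of $j$. Since $G\in L^\infty(0,T;L^1(\Omega))$, the same argument covers each time slice of $A_j$ by at most $Cr_j^{2-N-\ep}$ balls of radius $2r_j$. As $\sum r_j^\ep<\infty$, the $(N+2\ep)$-dimensional parabolic measure of $\mathbb S$ is zero, and so is the $(N-2+2\ep)$-dimensional measure of each slice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
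Use $D^2t$ as the time variable, keeping the names $t$ and $T$. Let $\ep\leq1$. In this proof $c$ depends only on $N,\Omega,q,K$. For $0\leq k\leq2K$ let $\n$ be the truncation of $\m(t)$ in Lemma \ref{comp}, and put
$$\psi_k=(|\m|-k)^+,\qquad f_k=E^2D^{-2}|\nabla p_\n|^2.$$
Take $\w=\m-\n=\psi_k\m/|\m|$ in \eqref{weak}. Since $\nabla\m:\nabla\w\geq|\nabla\psi_k|^2$ and $\g(\m)\cdot\w\geq0$, Lemma \ref{comp} gives
\begin{equation}\label{lev}
\frac12\frac d{dt}\int\psi_k^2+\int|\nabla\psi_k|^2\leq\int f_k(|\m|^2-k^2)^+.
\end{equation}
By Lemma \ref{hold}(a), $M_{f_k}(\rho)\leq c\ep^2\rho^{2\alpha}$. For $\psi\in W^{1,2}_0(\Omega)$, apply \eqref{k2} with $\lambda=|\{\psi\neq0\}|^{-2/N}$ and use the Faber--Krahn inequality $\lambda\int\psi^2\leq c\int|\nabla\psi|^2$. With $\nu=2\alpha/N$ we get
\begin{equation}\label{fk}
\ep^{-2}\int f_k\psi^2+\int\psi^2\leq c|\{\psi\neq0\}|^\nu\int|\nabla\psi|^2.
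\end{equation}
For $k=0$ and small $\ep$, \eqref{lev} and \eqref{fk} give $\frac d{dt}\|\psi_0\|_2^2+\|\nabla\psi_0\|_2^2\leq0$. If $\mu$ is the first Dirichlet eigenvalue of $\Omega$, it follows that
\begin{equation}\label{exp}
\sup_{t\geq s}\|\m(t)\|_2^2+\int_s^T\|\nabla\psi_0\|_2^2dt\leq2e^{-\mu s}\|\m_0\|_2^2.
\end{equation}

Let $k_j=(2-2^{-j})K$ and $l_j=\frac12(k_j+k_{j+1})$. For a nondecreasing sequence of times $t_j$, put
$$Y_j=\sup_{t\geq t_j}\|\psi_{k_j}\|_2^2+\int_{t_j}^T\|\nabla\psi_{k_j}\|_2^2dt.$$
We have $(|\m|^2-k_{j+1}^2)^+\leq c4^j\psi_{l_j}^2$, and $|\{\psi_{l_j}\neq0\}|\leq c4^jY_j$ for $t\geq t_j$. So \eqref{fk} with $\psi=\psi_{l_j}$ shows that, for a.e.\ $t\geq t_j$,
\begin{equation}\label{dg}
\ep^{-2}\int f_{k_{j+1}}(|\m|^2-k_{j+1}^2)^++2^j\int\psi_{k_{j+1}}^2\leq c16^jY_j^\nu\int|\nabla\psi_{k_j}|^2.
\end{equation}
Recall that $Y_{j+1}\leq A16^jY_j^{1+\nu}$ and $Y_0\leq A^{-1/\nu}16^{-1/\nu^2}$ together imply $Y_j\to0$.

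If $|\m_0|\leq K$, take $t_j=0$. Then $\psi_{k_{j+1}}$ vanishes at $t=0$, and \eqref{lev} and \eqref{dg} give the recursion with $A=c\ep^2$. Since $Y_0\leq2K^2|\Omega|$ by \eqref{exp}, we have $Y_j\to0$ when $\ep$ is small. Thus $|\m|\leq2K$ in $\ot$.

For general $\m_0$, take $t_j=s+1-2^{-j}$. Multiply \eqref{lev}, with $k=k_{j+1}$, by a function of $t$ that increases linearly from $0$ to $1$ on $[t_j,t_{j+1}]$ and equals $1$ afterwards. By \eqref{dg}, the recursion holds with $A=c$. By \eqref{exp}, $Y_0$ is small enough when $s=c\ln(2+\|\m_0\|_2)$. Thus $|\m|\leq2K$ for $t>s+1$. Returning to the original time variable gives the stated $t_*$.

Lemma \ref{hold} now yields \eqref{main} for $\tau>t_*$, and \eqref{exp} is the exponential decay. If $|\m_0|\leq K$, every weak solution is bounded by $2K$, and so it satisfies \eqref{form} by Lemma \ref{hold}(a) and \eqref{k2}. Uniqueness follows from Lemma \ref{convex}.
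\end{proof}

\end{document}
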